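\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\BB}{\mathbf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
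\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Partially convex and biconvex nc functions]{Butterfly realizations for partially convex and biconvex noncommutative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A noncommutative rational function is shown to have a butterfly realization, free of square roots, on its entire domain of partial convexity. A noncommutative function on an open matrix convex set is biconvex exactly when it is a Schur complement of a bilinear pencil with respect to a definite block, and the pencil can be chosen finite when the function is rational. More generally, every $\Gamma$-convex function has a butterfly realization in a variational sense. For rational functions on open sets a finite one exists whenever $\Gamma$ has degree at most two, and this fails in degree three.
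\end{abstract}

\maketitle

\section{Introduction}

Matrix inequalities in systems engineering are often convex in some of their unknowns and not in others. Bilinear matrix inequalities (BMIs), which are convex in each of two groups of unknowns separately, are the standard example. When such a property holds for matrices of all sizes, one expects an algebraic formula that accounts for it.

For joint convexity the formula is known. Kraus \cite{Kra} found it in one variable. In several variables it is the butterfly realization
\begin{equation}\label{e:butterfly}
 f=\lambda+\Lambda^*Q^{-1}\Lambda,\qquad Q\succ0,
\end{equation}
where $\lambda,\Lambda,Q$ are linear pencils. It is due to Helton, McCullough and Vinnikov \cite{HMV} for noncommutative (nc) rational functions. For general nc functions, where operator coefficients are needed, see Pascoe and Tully-Doyle \cite{PTD} and P\'alfia \cite{Pal1,Pal2}.

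Partial convexity was studied for polynomials in \cite{HHLM}, and for rational functions by Jury, Klep, Mancuso, McCullough and Pascoe \cite{JKMMP}. For a scalar-valued $r(a,x)$ regular at the origin, they identified the domain $\dom^+r$ of convexity in $x$. Their root butterfly realization \cite[Theorem 1.2]{JKMMP} certifies convexity at those $(A,X)\in\dom^+r$ for which $(A,0)\in\dom^+r$ too, and it involves the square root of a rational function. They also characterized the globally $xy$-convex polynomials in two variables. Balasubramanian, Hotwani and McCullough \cite{BHM} extended this characterization to matrix polynomials in many variables, and showed that globally biconvex polynomials are $xy$-convex. Partial convexity and $xy$-convexity are both cases of $\Gamma$-convexity \cite{Gamma}. Recently Pascoe \cite{Pas} obtained \eqref{e:butterfly}, with operator $\Gamma$-pencils, for functions assumed to be locally of the form $F\circ\Gamma$ with $F$ matrix convex. He also showed that this assumption is in general stronger than $\Gamma$-convexity.

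In this article realizations are derived from the convexity inequality alone. Theorem~\ref{t:partial} removes from the root butterfly realization the restriction on the domain, the regularity at the origin, and the square root. Theorem~\ref{t:bi} is a Kraus theorem for biconvex and $xy$-convex functions. Theorem~\ref{t:gamma} treats arbitrary $\Gamma$ and determines the degrees for which rational functions always have finite realizations.

\subsection{Main results}
Let $z=(z_1,\dots,z_g)$ be freely noncommuting symmetric variables, and let $\bS_n^g$ be the set of $g$-tuples of hermitian $n\times n$ matrices. A \df{free set} $\cD=(\cD_n)_n$, with $\cD_n\subseteq\bS_n^g$, is closed under direct sums and unitary conjugation; we assume it is not empty. It is \df{open} if each $\cD_n$ is open, \df{full} if it contains an open free set, and \df{matrix convex} if $V^*ZV\in\cD$ for all $Z\in\cD$ and isometries $V$. A \df{free function} $f$ on $\cD$ assigns to $Z\in\cD_n$ a hermitian $f(Z)\in M_d\otimes M_n$, and respects direct sums and unitary conjugation. No continuity is assumed. Identity factors are suppressed: on $\C^d\otimes\C^n$, coefficients act on the first factor, while $Z_j$ and $V$ act on the second.

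Let $\Gamma$ be a finite set of symmetric nc polynomials. A tuple $Z$ and an isometry $V$ form a \df{$\Gamma$-pair} if $V^*\gamma(Z)V=\gamma(V^*ZV)$ for all $\gamma\in\Gamma$. The pair is \df{in $\cD$} if $Z,V^*ZV\in\cD$. The function $f$ is \df{$\Gamma$-convex} on $\cD$ if
\begin{equation}\label{e:jensen}
 f(V^*ZV)\preceq V^*f(Z)V
\end{equation}
for all $\Gamma$-pairs in $\cD$, and \df{$\Gamma$-affine} if equality always holds. Fix a basis $\gamma_0=1,\gamma_1,\dots,\gamma_s$, consisting of symmetric polynomials, for the span of $\{1,z_1,\dots,z_g\}\cup\Gamma$. A \df{$\Gamma$-pencil} is an expression $\sum B_i\gamma_i$. Its coefficients are matrices unless stated otherwise.

A \df{realization} of size $e$ of a symmetric $d\times d$ matrix $r$ of nc rational functions is a formula
\begin{equation}\label{e:real}
 r=c^*Rc,\qquad R=L^{-1},\qquad L=J-\sum T_jz_j,
\end{equation}
with $J,T_j\in M_e$ hermitian and $c\in M_{e,d}$. The matrix $J$ may be singular. Let $\dom L$ be the set of hermitian tuples at which $L$ is invertible. The realization is \df{reduced} if the rows of $Rc$ are linearly independent over $\C$. By Lemma~\ref{l:real}, every $r$ has a reduced realization with $L$ invertible at each hermitian tuple where the entries of $r$ are defined. We fix one and put $\dom r=\dom L$. The symmetric minimal realizations used in \cite{JKMMP} are reduced.

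\subsubsection{Partial convexity without square roots}
Split the variables as $z=(a,x)$. A free function is \df{convex in $x$} on $\cD$ if
\[
 f\big(A,\tfrac12(X+X')\big)\preceq\tfrac12\big(f(A,X)+f(A,X')\big)
\]
whenever the three points lie in $\cD$. A set is \df{open in $x$}, or \df{convex in $x$}, if its slices with $A$ fixed are. Let $\pi_a$ denote the projection $(A,X)\mapsto A$. Let $\cE\subseteq\C^e$ be the sum of the ranges of those $T_j$ that multiply $x$ variables. As in \cite{JKMMP}, put
\[
 \dom^+r=\{Z\in\dom r:\ \ip{R(Z)h}{h}\ge0\text{ for all }h\in\cE\otimes\C^n\},
\]
where $n$ is the size of $Z$. The Moore--Penrose inverse of $Q$ is denoted $Q^\dagger$.

\begin{theorem}\label{t:partial}
Let $r(a,x)$ be a symmetric $d\times d$ matrix of nc rational functions. There are matrices $\lambda=\lambda^*$, $\Lambda$ and $Q=Q^*$, of sizes $d\times d$, $e\times d$ and $e\times e$, which are affine in $x$ with coefficients rational in $a$ and defined on $\pi_a(\dom r)$, such that the following hold.
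\begin{enumerate}[\rm(1)]
\item On $\dom r$, the kernel of $Q(A,X)$ depends only on $A$, $\ran\Lambda\subseteq\ran Q$, and
\[
 r=\lambda+\Lambda^*Q^\dagger\Lambda .
\]
\item $\dom^+r=\{Z\in\dom r:Q(Z)\succeq0\}$. For $Z\in\dom r$ and hermitian $Y$,
\[
 \begin{pmatrix}Y-\lambda(Z)&\Lambda(Z)^*\\ \Lambda(Z)&Q(Z)\end{pmatrix}\succeq0
 \quad\Longleftrightarrow\quad Z\in\dom^+r\ \text{ and }\ Y\succeq r(Z).
\]
\item The set $\dom^+r$ is open in $x$ and convex in $x$, and $r$ is convex in $x$ on it. It contains every full free set $\cD\subseteq\dom r$ that is open in $x$ and on which $r$ is convex in $x$.
\end{enumerate}
\end{theorem}

The matrix inequality in (2) has rational entries and describes the epigraph of $r$ over all of $\dom^+r$. For comparison, if $r=(x-1-a^2)^{-1}$, then $\dom^+r=\{X\succ I+A^2\}$ contains no point $(A,0)$, so the root butterfly realization applies nowhere. Item (3) extends \cite[Theorem 1.1]{JKMMP} to matrix-valued functions and to domains without scalar points.

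\subsubsection{Biconvexity and BMIs}
Now write $z=(x,y)$, with any number of variables in each class. A function is \df{biconvex} if it is convex in $x$ and convex in $y$. When $\Gamma$ consists of the real and imaginary parts of all the products $x_iy_j$, we speak of \df{$xy$-pairs}, \df{$xy$-convexity} and \df{$xy$-pencils}. A BMI requires a hermitian $xy$-pencil to be positive.

\begin{theorem}\label{t:bi}
For a free function $f$ on an open free set $\cD$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $f$ is $xy$-convex on $\cD$.
\item There are $xy$-pencils $\lambda=\lambda^*$, $\Lambda$ and $Q=Q^*$, with bounded Hilbert space operators as coefficients, such that on $\cD$ the pencil $Q$ is positive and invertible and $f=\lambda+\Lambda^*Q^{-1}\Lambda$.
\end{enumerate}
If $\cD$ is also matrix convex, they are equivalent to
\begin{enumerate}[\rm(1),start=3]
\item $f$ is biconvex on $\cD$.
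\end{enumerate}
If $f$ is rational and $\cD\subseteq\dom f$, the pencils in {\rm(2)} can be chosen with matrix coefficients.
\end{theorem}

Thus a biconvex free function on an open matrix convex set is real analytic. If it is rational, its epigraph over that set is cut out by a single finite BMI. An $xy$-pencil that is positive at every tuple is constant, because it is affine in $x$ and in $y$ separately. So when $\cD$ is the whole space one gets $f=\lambda+\Lambda^*\Lambda$. For polynomials this is \cite[Theorem 1.4]{JKMMP} and \cite[Theorem 1.1 and Proposition 1.3]{BHM}. The equivalence of (1) and (3) conflicts with an example in the appendix to the arXiv version of \cite{JKMMP}; Remark~\ref{r:A2} corrects that example.

\subsubsection{Arbitrary $\Gamma$}
A \df{$\Gamma$-butterfly} for $f$ on $\cD$ consists of a complex vector space $\cV$, a $\Gamma$-pencil $\BB=\sum B_i\gamma_i$ whose coefficients are hermitian forms on $\C^d\oplus\cV$, and subspaces $\cK(Z)\subseteq(\C^d\oplus\cV)\otimes\C^n$ for $Z\in\cD_n$, subject to two requirements. First,
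\begin{equation}\label{e:K}
 \cK(Z\oplus Z')=\cK(Z)\oplus\cK(Z'),\qquad V\cK(V^*ZV)\subseteq\cK(Z)
\end{equation}
for all $Z,Z'\in\cD$ and all $\Gamma$-pairs $(Z,V)$ in $\cD$. Second, for $Z\in\cD_n$ and $\xi\in\C^d\otimes\C^n$,
\begin{equation}\label{e:max}
 \ip{f(Z)\xi}{\xi}=\max\{\BB(Z)[\xi\oplus\eta]:\ \xi\oplus\eta\in\cK(Z)\},
\end{equation}
where $\BB(Z)[\,\cdot\,]$ is the quadratic form of $\sum B_i\otimes\gamma_i(Z)$. The butterfly is \df{finite} if $\dim\cV<\infty$. Formula \eqref{e:butterfly} corresponds to $\BB=\left(\begin{smallmatrix}\lambda&\Lambda^*\\ \Lambda&-Q\end{smallmatrix}\right)$ with $\cK(Z)$ the whole space. The subspaces leave room for coefficients that depend on $a$, as in Theorem~\ref{t:partial}.

A function with a $\Gamma$-butterfly is $\Gamma$-convex: if $\theta$ is a maximizer at $V^*ZV$, then $V\theta$ lies in $\cK(Z)$ and has the same value.

\begin{theorem}\label{t:gamma}
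\leavevmode
\begin{enumerate}[\rm(1)]
\item For every $\Gamma$, every $\Gamma$-convex free function on a free set has a $\Gamma$-butterfly.
\item If $\Gamma$ has degree at most two and the rational function $r$ is $\Gamma$-convex on an open free set $\cD\subseteq\dom r$, then $r$ has a finite $\Gamma$-butterfly on $\cD$. One can take $\dim\cV\le(g+1)e$ and $\cK(Z)=\ker P(Z)$ for a linear pencil $P$.
\item There are a $\Gamma$ of degree three and a quadratic polynomial that is $\Gamma$-convex on a ball about $0$, but has no finite $\Gamma$-butterfly on any ball about $0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:partial} and Theorem~\ref{t:gamma}(2) are proved in Section~\ref{s:rational}, the rest of Theorem~\ref{t:gamma} in Section~\ref{s:general}, and Theorem~\ref{t:bi} in Section~\ref{s:bi}.

\section{Finite realizations for rational functions}\label{s:rational}
In this section we characterize $\Gamma$-convexity of a rational function, for $\Gamma$ of degree at most two, by the existence of a constant multiplier. The multiplier is then turned into a realization.

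\subsection{Preliminaries}
For $Z^0\in\bS^g_m$, $Z^1\in\bS^g_n$ and a tuple $K$ of $n\times m$ matrices, write
\[
 [Z^0,K,Z^1]=\begin{pmatrix}Z^0&K^*\\K&Z^1\end{pmatrix}.
\]
Whenever this notation is used, $V$ is the inclusion of the first summand. Then
\begin{equation}\label{e:defect}
 V^*Z_iZ_jV-Z^0_iZ^0_j=K_i^*K_j\qquad\text{for }Z=[Z^0,K,Z^1].
\end{equation}
The first lemma is a standard reflection argument; compare \cite[Proposition 1.5]{JKMMP}.

\begin{lemma}\label{l:reflect}
Let $f$ be convex in $x$ on $\cD$. If $Z^0$, $Z^1$ and $Z=[Z^0,K,Z^1]$ lie in $\cD$ and only the $x$ coordinates of $K$ are nonzero, then $f(Z^0)\preceq V^*f(Z)V$.
\end{lemma}

\begin{proof}
Let $U=I\oplus-I$. The tuples $Z$ and $UZU$ differ only in their $x$ coordinates and have midpoint $Z^0\oplus Z^1$. Compress the convexity inequality by $V$.
\end{proof}

\begin{lemma}\label{l:HB}
Let $\cY$ be a real vector space and let $\Sigma\subseteq\cY\times\R$ be a convex cone containing $0$. Suppose the projection of $\Sigma$ to $\cY$ is a subspace, and $t\ge0$ whenever $(0,t)\in\Sigma$. Then there is a linear functional $\ell$ on $\cY$ with $\ell(y)\le t$ for all $(y,t)\in\Sigma$.
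\end{lemma}

\begin{proof}
On the projection put $q(y)=\inf\{t:(y,t)\in\Sigma\}$. There is a point $(-y,t')\in\Sigma$, and $q(y)\ge-t'$. So $q$ is finite and sublinear. By the Hahn--Banach theorem it dominates a linear functional, which we extend linearly to $\cY$.
\end{proof}

Let $\omega=\sum u_k\otimes f_k\in\C^p\otimes\C^n$, with the $f_k$ orthonormal, and put $\rho_\omega=\sum u_ku_k^*$. Then $\ip{N\omega}{\omega}=\tr(N\rho_\omega)$ for $N\in M_p$. The range of $\rho_\omega$ is the \df{support} of $\omega$. It is the smallest subspace $\cU$ with $\omega\in\cU\otimes\C^n$. If $(e_\alpha)$ is a basis of the support, then $\omega=\sum e_\alpha\otimes v_\alpha$ with the $v_\alpha$ linearly independent.

Given a realization \eqref{e:real} and a free set $\cD\subseteq\dom L$, let $\cW_\cD\subseteq\C^e$ be the sum of the supports of all the vectors $R(Z)c\xi$ with $Z\in\cD$. The realization is reduced exactly when $\cW_{\dom L}=\C^e$. Write $T(K)=\sum T_j\otimes K_j$. Item (1) below is the direct sum argument behind the CHSY Lemma, see \cite{CHSY} and \cite[Lemma 2.9]{JKMMP}. Item (3) is a hermitian form of the usual minimization \cite{CR}.

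\begin{lemma}\label{l:real}
\leavevmode
\begin{enumerate}[\rm(1)]
\item There are $Z^0\in\cD$ and $\xi$ such that $R(Z^0)c\xi$ has support $\cW_\cD$.
\item If $\cD$ is full, then $\cW_\cD=\cW_{\dom L}$.
\item Every symmetric matrix $r$ of rational functions has a reduced realization such that $\dom L$ contains each hermitian tuple at which all entries of $r$ are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Supports add under direct sums, and finitely many of them span $\cW_\cD$.

(2) Let $\Pi$ be the projection onto $\cW_\cD^\perp$. For some $n$ and every $k$, the function $\Pi Rc$ vanishes on a nonempty open subset of $\bS^g_{kn}$. It therefore vanishes on $(\dom L)_{kn}$. Given $Z\in(\dom L)_k$, evaluate at the direct sum of $n$ copies of $Z$.

(3) By \cite[Proposition 2.1]{Vol}, each entry of $r$ has one expression that is defined on its whole hermitian domain. By \cite[Theorem 4.2]{HMS}, an expression equals $u^*M^{-1}v$ for a linear pencil $M$ that is invertible wherever the expression is defined. Direct sums give $r=u^*M^{-1}v$ with constant matrices $u,v$. Then $L=\left(\begin{smallmatrix}0&M^*\\M&0\end{smallmatrix}\right)$ and $c=\frac1{\sqrt2}\left(\begin{smallmatrix}u\\v\end{smallmatrix}\right)$ realize $r$. It remains to reduce a realization without shrinking its domain.

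Let $\cW=\cW_{\dom L}$ and $\cF=\ran c+\sum T_j\cW$. From $JRc=c+\sum T_jz_jRc$ we get $J\cW\subseteq\cF$. Thus, for $Z\in(\dom L)_n$, the matrix $L(Z)$ maps $\cW\otimes\C^n$ into $\cF\otimes\C^n$. To see that it is onto, take $v=R(Z^0)c\xi$ with support $\cW$. The derivative at $t=0$ of $R([Z^0,tK,Z])cV\xi$ is $0\oplus R(Z)T(K)v$, so $R(Z)T(K)v\in\cW\otimes\C^n$. As $K$ varies, $T(K)v$ fills $(\sum T_j\cW)\otimes\C^n$. Also $R(Z)c$ has range in $\cW\otimes\C^n$.

It follows that the radical of the form $\ip{L(Z)\,\cdot}{\cdot}$ on $\cW\otimes\C^n$ is $(\cW\cap\cF^\perp)\otimes\C^n$. Let $P_0$ be the projection onto $\cW_0=\cW\ominus(\cW\cap\cF^\perp)$, let $L_0$ be the compression of $L$ to $\cW_0$, and let $c_0=P_0c$. On $\dom L$ the pencil $L_0$ is invertible and $L_0^{-1}c_0=P_0Rc$. Since $\ran c\subseteq\cF$, we have $c_0^*L_0^{-1}c_0=r$. This realization is reduced because $P_0\cW=\cW_0$.
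\end{proof}

Two identities will be used repeatedly. For $Z\in\dom L$ and all vectors $\xi,v$,
\begin{equation}\label{e:square}
 \ip{r(Z)\xi}{\xi}=2\re\ip{c\xi}{v}-\ip{L(Z)v}{v}+\ip{R(Z)h}{h},\qquad h=c\xi-L(Z)v.
\end{equation}
Now let $Z^0,Z^1\in\dom L$, $Z_t=[Z^0,tK,Z^1]$ and $v=R(Z^0)c\xi$. Apply \eqref{e:square} to $Z_t$, $V\xi$ and $Vv$. Then $h=0\oplus tT(K)v$, and so, as $t\to0$,
\begin{equation}\label{e:hess}
 \ip{r(Z_t)V\xi}{V\xi}=\ip{r(Z^0)\xi}{\xi}+t^2\ip{R(Z^1)T(K)v}{T(K)v}+o(t^2).
\end{equation}

\subsection{Characterization of $\Gamma$-convexity in degree two}
For the rest of this section $\Gamma$ has degree at most two. Let $\cC\subseteq M_g$ be the complex span of the hermitian matrices $C$ for which $\sum C_{ij}z_iz_j$ is the quadratic part of an element of $\Gamma$. Call a tuple $K$ \df{admissible} if $\sum C_{ij}K_i^*K_j=0$ for all $C\in\cC$. By \eqref{e:defect}, this says that $([Z^0,K,Z^1],V)$ is a $\Gamma$-pair.

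A linear form $b=\sum b_jz_j$ is \df{rigid} if $\sum b_jK_j=0$ for all admissible $K$. Equivalently, $b(Z)V=Vb(V^*ZV)$ for all $\Gamma$-pairs. Choose $S_0$ of maximal rank among the positive semidefinite $S\in M_g$ with $\tr(CS)=0$ for all $C\in\cC$. The space $\cG=\ran S_0$ contains the range of every such $S$. Write $S_0=\sum_k h^k(h^k)^*$, where $(h^k)$ is a basis of $\cG$.

\begin{lemma}\label{l:rigid}
The form $\sum b_jz_j$ is rigid if and only if $\sum b_jh_j=0$ for all $h\in\cG$.
\end{lemma}

\begin{proof}
If $K$ is admissible and $\omega=\sum e_j\otimes K_ju$, then $\tr(C\rho_\omega)=0$ for $C\in\cC$. So $\omega$ is supported in $\cG$, which proves sufficiency. For orthonormal vectors $f_k$ and any vector $u$, the tuple
\begin{equation}\label{e:adm}
 K_j=\sum_k h^k_j\,f_ku^*
\end{equation}
is admissible, since $\sum C_{ij}K_i^*K_j=\tr(CS_0)uu^*$. This proves necessity.
\end{proof}

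A free set $\cD$ is \df{$\Gamma$-open} if, for $Z^0,Z^1\in\cD$ and admissible $K$, it contains $[Z^0,tK,Z^1]$ for all small real $t$. Open free sets are $\Gamma$-open. Let $M(z)=\big(T_iR(z)T_j\big)_{i,j=1}^g$. The following theorem contains Theorem~\ref{t:gamma}(2).

\begin{theorem}\label{t:quadratic}
Let $r$ have the realization \eqref{e:real}, let $\cD\subseteq\dom L$ be a $\Gamma$-open free set, and let $\cW=\cW_\cD$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $r$ is $\Gamma$-convex on $\cD$.
\item $r(Z^0)\preceq V^*r(Z)V$ whenever $K$ is admissible and $Z^0$, $Z^1$ and $Z=[Z^0,K,Z^1]$ lie in $\cD$.
\item There is a hermitian $N\in\cC\otimes M_e$ such that $\ip{M(Z)\omega}{\omega}\ge\ip{N\omega}{\omega}$ for all $n$, all $Z\in\cD_n$ and all $\omega\in\cG\otimes\cW\otimes\C^n$.
\item $r$ has a $\Gamma$-butterfly on $\cD$ with $\dim\cV\le(g+1)e$ and $\cK(Z)=\ker P(Z)$, where each entry of the matrix $P$ is a constant plus a rigid form.
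\end{enumerate}
\end{theorem}

\begin{proof}
We know that (4) implies (1), and (1) trivially implies (2).

Assume (2). Let $\cY$ be the dual of the real space of hermitian elements of $\cC\otimes M_e$. Each $\omega\in\cG\otimes\cW\otimes\C^n$ defines $\varphi_\omega\in\cY$ by $\varphi_\omega(N)=\ip{N\omega}{\omega}$. Because $\cD$ is closed under direct sums,
\[
 \Sigma=\big\{(\varphi_\omega,\ip{M(Z)\omega}{\omega}):\ n\ge1,\ Z\in\cD_n,\ \omega\in\cG\otimes\cW\otimes\C^n\big\}
\]
is a convex cone. Item (3) follows once the two hypotheses of Lemma~\ref{l:HB} are verified.

Since $\cD_n\ne\emptyset$ for arbitrarily large $n$, every positive semidefinite $\rho$ with range in $\cG\otimes\cW$ occurs as some $\rho_\omega$. Let $\rho_0=S_0\otimes P_\cW$, where $P_\cW$ is the projection onto $\cW$. This matrix has range $\cG\otimes\cW$ and gives the zero functional. For large $t$ the matrix $t\rho_0-\rho_\omega$ is positive semidefinite and gives $-\varphi_\omega$. Hence the projection of $\Sigma$ is a subspace.

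Suppose $Z\in\cD_n$ and $\varphi_\omega=0$. Fix an orthonormal basis $(e_\alpha)$ of $\cW$, and write the $g$ components of $\omega$ as $\omega_j=\sum_\alpha e_\alpha\otimes\omega_{j\alpha}$. As $\cC\otimes M_e$ is spanned by its hermitian elements,
\begin{equation}\label{e:null}
 \sum_{i,j}C_{ij}\ip{\omega_{j\beta}}{\omega_{i\alpha}}=0\qquad\text{for all }C\in\cC\text{ and all }\alpha,\beta.
\end{equation}
By Lemma~\ref{l:real} there are $Z^0\in\cD$ and $\xi$ with $v=R(Z^0)c\xi=\sum e_\alpha\otimes v_\alpha$ and the $v_\alpha$ linearly independent. Define $K_jv_\alpha=\omega_{j\alpha}$, and let $K_j$ vanish on the orthogonal complement of the $v_\alpha$. By \eqref{e:null}, $K$ is admissible, so $[Z^0,tK,Z]\in\cD$ for small $t$. Since $T(K)v=\sum T_j\omega_j$, item (2) and \eqref{e:hess} give $\ip{M(Z)\omega}{\omega}\ge0$. This proves (3).

Assume (3). Let $\cV=\cW^{g+1}$. For $\eta=(v,w_1,\dots,w_g)\in\cV\otimes\C^n$ put $\omega_j=w_j+Z_jv$, and define
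\[
 \BB(Z)[\xi\oplus\eta]=2\re\ip{c\xi}{v}-\ip{L(Z)v}{v}+\ip{N\omega}{\omega}.
\]
The part of degree two in $Z$ is $\sum\ip{(N_{ij}\otimes Z_iZ_j)v}{v}$. Since $N\in\cC\otimes M_e$, it follows that $\BB$ is a $\Gamma$-pencil. Define $\cK(Z)$ by the equations
\begin{equation}\label{e:constraints}
 c\xi-Jv=\sum T_jw_j,\qquad \sum b_jw_j+b(Z)v=0,
\end{equation}
where $b=\sum b_jz_j$ runs through a basis of the rigid forms. These equations have the form required in (4), so \eqref{e:K} holds.

The first equation in \eqref{e:constraints} says $c\xi-L(Z)v=\sum T_j\omega_j$. By Lemma~\ref{l:rigid}, the others say $\omega\in\cG\otimes\cW\otimes\C^n$. Hence, on $\cK(Z)$, identity \eqref{e:square} gives
\[
 \ip{r(Z)\xi}{\xi}-\BB(Z)[\xi\oplus\eta]=\ip{(M(Z)-N)\omega}{\omega}\ge0 .
\]
The choice $v=R(Z)c\xi$, $w_j=-Z_jv$ satisfies \eqref{e:constraints} and has $\omega=0$. This proves \eqref{e:max}.
\end{proof}

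\subsection{Proof of Theorem~\ref{t:partial}}
Let $U$ be the inclusion of $\cE^\perp$ in $\C^e$. The pencil $B=U^*L$ does not involve $x$, and $B(A)$ is onto for $A\in\pi_a(\dom r)$. So the rational functions
\[
 \Pi=I-B^*(BB^*)^{-1}B,\qquad v=B^*(BB^*)^{-1}U^*c
\]
of $a$ are defined on $\pi_a(\dom r)$. (If $\cE=\C^e$, then $\Pi=I$ and $v=0$.) Note that $\Pi(A)$ is the projection onto $\ker B(A)$. Put
\[
 Q=\Pi L\Pi,\qquad \Lambda=\Pi(c-Lv),\qquad \lambda=c^*v+v^*c-v^*Lv .
\]
On $\dom r$ let $u=Rc-v$. Then $Bu=0$, so $u=\Pi u$, and $Lu=c-Lv$. Therefore
\begin{equation}\label{e:u}
 \Lambda=Qu,\qquad r-\lambda=u^*Lu=u^*Qu .
\end{equation}
This gives the range inclusion and the formula in (1). It also shows that the block matrix in (2) is congruent to $(Y-r(Z))\oplus Q(Z)$. For $Z=(A,X)\in\dom r$ we have $\ker B(A)=R(Z)(\cE\otimes\C^n)$, and $RLR=R$. Thus $Q(Z)\succeq0$ if and only if $Z\in\dom^+r$, and (2) is proved.

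Fix $A\in\pi_a(\dom r)$ of size $n$. Let $\cN=\ker B(A)\cap(\cE^\perp\otimes\C^n)$ and $\cH=\ker B(A)\ominus\cN$. For every $X$, the matrix $L(A,X)$ maps $\ker B(A)$ into $\cE\otimes\C^n$. Hence $Q(A,X)$ vanishes on $\cN$, and so on $\cH^\perp$. We claim that $(A,X)\in\dom r$ if and only if $Q(A,X)$ is invertible on $\cH$.

Suppose $L(A,X)$ is invertible, $h\in\ker B(A)$ and $Q(A,X)h=0$. Then $h$ is orthogonal to $L(A,X)\ker B(A)=\cE\otimes\C^n$, so $h\in\cN$. Conversely, suppose $L(A,X)h=0$ with $h\ne0$. Then $h\in\ker B(A)$ and $Q(A,X)h=0$. If $h$ were in $\cN$, then $L(A,X')h=0$ for all $X'$, contrary to $A\in\pi_a(\dom r)$. So the component of $h$ in $\cH$ is a nonzero null vector of $Q(A,X)$. This proves the claim, and with it (1).

The slice of $\dom^+r$ at $A$ is thus $\{X:Q(A,X)|_\cH\succ0\}$, which is open and convex. The block matrix in (2) is affine in $(X,Y)$, so $r$ is convex in $x$ on $\dom^+r$.

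Finally, let $\cD$ be as in (3), and let $\Gamma$ consist of the squares of the $a$ variables. A tuple is admissible exactly when its $a$ coordinates vanish, and $\cG$ is spanned by the $x$ coordinates. So $\cD$ is $\Gamma$-open, and Theorem~\ref{t:quadratic}(2) holds by Lemma~\ref{l:reflect}. By Lemma~\ref{l:real}, $\cW_\cD=\C^e$. Every $N\in\cC\otimes M_e$ vanishes on $\cG\otimes\C^e$, so Theorem~\ref{t:quadratic}(3) says that $\cD\subseteq\dom^+r$. \qed

\begin{remark}
One cannot insist that $Q\succ0$ on $\dom^+r$. For $r=xax$ we have $\dom^+r=\{A\succeq0\}$. A rational identity \eqref{e:butterfly}, with $\lambda,\Lambda,Q$ affine in $x$ and regular at the origin and with $Q(0,0)\succ0$, would make $ax^2$ convex near $x=0$ for small $a<0$.
\end{remark}

\subsection{Realizations without constraints}
When $0$ is the only rigid form, the subspaces $\cK(Z)$ can be eliminated. By Lemma~\ref{l:rigid}, this is the case if every $C\in\cC$ has trace zero, since then $S_0=I$ is allowed. Examples are $xy$-convexity and $\Gamma=\{xy+yx\}$.

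\begin{theorem}\label{t:finite}
Suppose $0$ is the only rigid form. If $r$ is $\Gamma$-convex on an open free set $\cD\subseteq\dom r$, then $r=\lambda+\Lambda^*Q^{-1}\Lambda$ on $\cD$ for $\Gamma$-pencils $\lambda=\lambda^*$, $\Lambda$ and $Q=Q^*$, where $Q$ has size at most $(g+1)e$ and $Q\succ0$ on $\cD$.
\end{theorem}

The proof needs the following lemma.

\begin{lemma}\label{l:kernel}
Suppose $0$ is the only rigid form, and the hermitian $\Gamma$-pencil $Q$ is positive semidefinite on an open free set $\cD$. If $Z^0\in\cD$ and $Q(Z^0)v=0$, then every coefficient of $Q$ vanishes on the support of $v$.
\end{lemma}

\begin{proof}
Write $Q=Q_0+\sum Q_jz_j+\sum Q_{ij}z_iz_j$. Choose $n\ge g$ with $\cD_n\neq\emptyset$. Let $Z\in\cD_n$, let $K$ be admissible, and take $t\ne0$ so small that $Z_t=[Z^0,tK,Z]\in\cD$. Since $V^*Q(Z_t)V=Q(Z^0)$ and $Q(Z_t)\succeq0$, we have $Q(Z_t)Vv=0$. The second block of this equation is
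\begin{equation}\label{e:lower}
 \Big(\sum Q_j\otimes K_j+\sum Q_{ij}\otimes(K_iZ^0_j+Z_iK_j)\Big)v=0 .
\end{equation}
Changing the sign of one $f_k$ in \eqref{e:adm} and subtracting shows that each tuple $(h^k_jfu^*)_j$ is a linear combination of admissible tuples. As $\cG=\C^g$, equation \eqref{e:lower} holds for all $K$. It is affine in $Z$ and $\cD_n$ is open, so it holds for all $Z\in\bS_n^g$. The part linear in $Z$ gives $Q_{ij}v=0$. Then \eqref{e:lower} gives $Q_jv=0$, and $Q(Z^0)v=0$ gives $Q_0v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
The matrix $P$ in Theorem~\ref{t:quadratic}(4) is constant, and $P(\xi\oplus\eta)=0$ is solvable for every $\xi$. The solutions are therefore $\eta=F_1\xi+F_2\zeta$, with constant matrices $F_1,F_2$, with $F_2$ injective, and with $\zeta$ arbitrary. Substitution in \eqref{e:max} gives $\Gamma$-pencils $\lambda,\Lambda,Q$ with
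\[
 \ip{r(Z)\xi}{\xi}=\max_\zeta\big(\ip{\lambda(Z)\xi}{\xi}+2\re\ip{\Lambda(Z)\xi}{\zeta}-\ip{Q(Z)\zeta}{\zeta}\big).
\]
Since the maximum is finite, $Q(Z)\succeq0$ and $\ran\Lambda(Z)\perp\ker Q(Z)$. By Lemma~\ref{l:kernel}, $\ker Q(Z)=\cN\otimes\C^n$, where $\cN$ is the common kernel of the coefficients of $Q$. Restrict $\zeta$ to $\cN^\perp\otimes\C^n$ and evaluate the maximum.
\end{proof}

\section{Butterflies for arbitrary $\Gamma$}\label{s:general}
In this section $\Gamma$ has any degree and $f$ need not be rational. For $\Gamma=\emptyset$, the idea of recovering a function as a Schur complement from a separation argument is due to P\'alfia \cite{Pal1,Pal2}. The comparison of dilations used below is in the spirit of the dilation order of Davidson and Kennedy \cite{DK}.

\subsection{Proof of Theorem~\ref{t:gamma}(1)}\label{ss:exist}
Let $\cM$ be the space of $1\times d$ rows of nc polynomials. Separating off the constant terms decomposes its algebraic dual as $\cM'=\C^d\oplus\cV$. Let $\pi$ be the projection onto $\C^d$. We identify $\cM'\otimes\C^n$ with the space of linear maps $\theta:\cM\to\C^n$. For $Z\in\cD_n$ and $\xi\in\C^d\otimes\C^n$, let $\kappa_{Z,\xi}$ be the map $p\mapsto p(Z)\xi$. Thus $\pi\kappa_{Z,\xi}=\xi$.

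Let $\cY$ be the space of $(s+1)$-tuples of real-valued functions on $\cM$. For $Z\in\cD$ define $G(Z,\theta)\in\cY$ by
\[
 G(Z,\theta)_i(p)=\ip{\gamma_i(Z)\theta p}{\theta p},\qquad 0\le i\le s,
\]
and put $G_0(Z,\xi)=G(Z,\kappa_{Z,\xi})$. The convexity of $f$ enters only through the implication
\begin{equation}\label{e:key}
 G(Z,\theta)=G_0(Z^0,\xi)\quad\Longrightarrow\quad\ip{f(Z)\pi\theta}{\pi\theta}\ge\ip{f(Z^0)\xi}{\xi}.
\end{equation}
To prove it, let $H$ be the range of $\kappa=\kappa_{Z^0,\xi}$. It is invariant for $Z^0$, hence reducing. Equality in coordinate $0$ gives an isometry $V_1$ on $H$ with $\theta=V_1\kappa$. The other coordinates give $V_1^*\gamma_i(Z)V_1=\gamma_i(Z^0)|_H$. Define $V(h+h')=V_1h\oplus h'$ for $h\in H$ and $h'\in H^\perp$. Then $V^*\gamma_i(Z\oplus Z^0)V=\gamma_i(Z^0)$ for all $i$. So $(Z\oplus Z^0,V)$ is a $\Gamma$-pair in $\cD$ with compression $Z^0$. Since $V\xi=\pi\theta\oplus0$, inequality \eqref{e:jensen} gives \eqref{e:key}.

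By direct sums, the set $\mathfrak G$ of all $G(Z,\theta)$ and the set $\mathfrak G_0$ of all $G_0(Z,\xi)$ are convex cones. So is
\[
 \mathfrak F=\{y\in\mathfrak G:\ y+y'\in\mathfrak G_0\text{ for some }y'\in\mathfrak G\}\supseteq\mathfrak G_0.
\]
If a sum of two elements of $\mathfrak G$ lies in $\mathfrak F$, then both do. Put $\cK(Z)=\{\theta:G(Z,\theta)\in\mathfrak F\}$. The identity
\[
 G(Z,\theta+\theta')+G(Z,\theta-\theta')=2G(Z,\theta)+2G(Z,\theta')
\]
shows that $\cK(Z)$ is a subspace. Property \eqref{e:K} holds because $G$ is additive over direct sums and $G(Z,V\theta)=G(V^*ZV,\theta)$ for $\Gamma$-pairs.

Let $\Sigma$ be the convex cone of all pairs
\[
 \big(G(Z,\theta)-G_0(Z^0,\xi),\ \ip{f(Z)\pi\theta}{\pi\theta}-\ip{f(Z^0)\xi}{\xi}\big),\qquad \theta\in\cK(Z).
\]
Its projection $\mathfrak F-\mathfrak G_0$ is a subspace. Indeed, let $y\in\mathfrak F$ and $y_0\in\mathfrak G_0$, and choose $y'\in\mathfrak G$ with $y+y'\in\mathfrak G_0$. Then $y'\in\mathfrak F$ and $y_0-y=(y_0+y')-(y+y')$. By \eqref{e:key}, Lemma~\ref{l:HB} applies and yields a functional $\ell$. Taking first $\xi=0$ and then $\theta=0$, we obtain
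\begin{equation}\label{e:two}
 \ell(G(Z,\theta))\le\ip{f(Z)\pi\theta}{\pi\theta}\ \ \text{for }\theta\in\cK(Z),\qquad
 \ell(G_0(Z,\xi))\ge\ip{f(Z)\xi}{\xi}.
\end{equation}
Let $\ell_i$ be the complexification of the $i$th component of $\ell$. Then $B_i(\varphi,\psi)=\ell_i(\varphi\overline\psi)$ is a hermitian form on $\cM'$. Expanding $\theta$ in elementary tensors shows $\ell(G(Z,\theta))=\BB(Z)[\theta]$. Since $\kappa_{Z,\xi}\in\cK(Z)$, the inequalities \eqref{e:two} give \eqref{e:max}, with the maximum attained at $\kappa_{Z,\xi}$. \qed

\subsection{Hilbert space realizations}
Write $\gamma(Z)=(\gamma_0(Z),\dots,\gamma_s(Z))$, and consider the convex cones
\[
 \cP_m=\{W^*\gamma(Z)W:\ n\ge1,\ Z\in\cD_n,\ W\in M_{n,m}\}\subseteq\bS_m^{s+1}.
\]
Call $\Gamma$ \df{regular} on $\cD$ if $\gamma(Z)$ is an interior point of $\cP_m$ for all $m$ and all $Z\in\cD_m$. Under this condition the convex lift that is assumed in \cite{Pas} exists automatically.

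\begin{theorem}\label{t:hilbert}
Suppose $\Gamma$ is regular on $\cD$ and $f$ is $\Gamma$-convex on $\cD$. Then $f=\lambda+\Lambda^*Q^{-1}\Lambda$ on $\cD$ for $\Gamma$-pencils $\lambda=\lambda^*$, $\Lambda$ and $Q=Q^*$ with bounded operator coefficients, where $Q$ is positive and invertible on $\cD$.
\end{theorem}

\begin{proof}
Keep the notation of Subsection~\ref{ss:exist}. Let $\cU\subseteq\cM'$ be the span of the functionals $p\mapsto\ip{p(Z^0)\xi}{h}$ with $Z^0\in\cD$. Then $\cU\otimes\C^n$ is spanned by the maps $W\kappa$, where $\kappa=\kappa_{Z^0,\xi}$ and $W$ is a matrix with $n$ rows. Given $Z\in\cD_n$, regularity provides $\varepsilon>0$, $Z'\in\cD$ and $W'$ with
\[
 \varepsilon^2W^*\gamma(Z)W+W'^*\gamma(Z')W'=\gamma(Z^0).
\]
Hence $G(Z,\varepsilon W\kappa)+G(Z',W'\kappa)=G_0(Z^0,\xi)$, and so $\cU\otimes\C^n\subseteq\cK(Z)$. The maximizers $\kappa_{Z,\xi}$ lie in $\cU\otimes\C^n$, so this space may replace $\cK(Z)$ in \eqref{e:max}.

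The map $\pi$ takes $\cU$ onto $\C^d$. Choose a linear right inverse and let $\cU_1=\cU\cap\ker\pi$. Then
\begin{equation}\label{e:forms}
 \ip{f(Z)\xi}{\xi}=\max_{\eta\in\cU_1\otimes\C^n}\big(\ip{\lambda(Z)\xi}{\xi}+2\re\Lambda(Z)(\xi,\eta)-Q(Z)[\eta]\big),
\end{equation}
where $\lambda$ is a $\Gamma$-pencil, and $\Lambda=\sum\Lambda_i\gamma_i$ and $Q=\sum Q_i\gamma_i$ have sesquilinear forms as coefficients. For $Y\in\bS_m^{s+1}$ write $Q_Y=\sum Q_i\otimes Y_i$, and similarly $\Lambda_Y$. If $Y=W^*\gamma(Z)W\in\cP_m$, then \eqref{e:forms}, applied to $W\xi$ and $W\eta$, shows that $2\re\Lambda_Y(\xi,\eta)-Q_Y[\eta]$ is bounded above in $\eta$. Consequently, for some constants $c_{Y,\xi}$,
\begin{equation}\label{e:bounds}
 Q_Y\succeq0,\qquad|\Lambda_Y(\xi,\eta)|^2\le c_{Y,\xi}\,Q_Y[\eta]\qquad(Y\in\cP_m).
\end{equation}

Compression to a unit vector is an open map taking $\cP_m$ into $\cP_1$. So $\cP_1$ has an interior point $y$. Let $\cH$ be the Hilbert space obtained from $\cU_1$ and the semi-inner product $Q_y$. Apply \eqref{e:bounds} to the points $y\pm\varepsilon e_i$. It follows that each $Q_i$, and then each $\Lambda_i$, is bounded, so they are given by operators $\cH\to\cH$ and $\C^d\to\cH$. For $Z\in\cD_n$ and small $\varepsilon>0$ we have $\gamma(Z)-\varepsilon yI_n\in\cP_n$, whence $Q(Z)\succeq\varepsilon I$. The maximum in \eqref{e:forms} is taken over a dense subspace of $\cH\otimes\C^n$, so it equals $\ip{(\lambda+\Lambda^*Q^{-1}\Lambda)(Z)\xi}{\xi}$.
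\end{proof}

\begin{lemma}\label{l:regular}
If $\Gamma$ has degree at most two and $0$ is the only rigid form, then $\Gamma$ is regular on every open free set.
\end{lemma}

\begin{proof}
Suppose $\gamma(Z^0)$ is not interior to $\cP_m$. Then a nonzero functional $Y\mapsto\sum\tr(\Omega_iY_i)$, with $\Omega_i$ hermitian, is nonnegative on $\cP_m$ and vanishes at $\gamma(Z^0)$. Let $Q=\sum\Omega_i^{T}\gamma_i\neq0$. For $v=\sum e_\alpha\otimes We_\alpha$ we have $\ip{Q(Z)v}{v}=\sum\tr(\Omega_iW^*\gamma_i(Z)W)$. So $Q\succeq0$ on $\cD$, and $Q(Z^0)$ annihilates $\sum e_\alpha\otimes e_\alpha$, whose support is $\C^m$. Lemma~\ref{l:kernel} gives $Q=0$, a contradiction.
\end{proof}

\subsection{A counterexample in degree three}
Take four variables $a,x,y,w$, and let
\[
 p=x^2-y^2,\qquad \Gamma=\{a^2,\ p+ap+pa-w^2\}.
\]
Let $\cD^\varepsilon$ be the set of tuples whose coordinates all have norm less than $\varepsilon$. The following proposition proves Theorem~\ref{t:gamma}(3).

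\begin{proposition}
Let $0<\varepsilon\le\frac12$. The polynomial $p$ is $\Gamma$-convex on $\cD^\varepsilon$ and has no finite $\Gamma$-butterfly there. This remains so if $\BB$ is allowed to be any symmetric matrix of rational functions that is defined and $\Gamma$-affine on $\cD^\varepsilon$.
\end{proposition}

\begin{proof}
Let $\Theta_A(E)=E+AE+EA$. For $\|A\|<\frac12$ the inverse
\[
 \Theta_A^{-1}(E)=\int_0^\infty e^{-t(A+1/2)}Ee^{-t(A+1/2)}\,dt
\]
preserves positivity. Let $Z=[Z^0,K,Z^1]$, let $A$ be the $a$ coordinate of $Z^0$, and put $E_j=K_j^*K_j$ for $j\in\{x,y,w\}$. By \eqref{e:defect}, $(Z,V)$ is a $\Gamma$-pair exactly when
\begin{equation}\label{e:lyap}
 K_a=0,\qquad \Theta_A(E_x-E_y)=E_w .
\end{equation}
In that case $V^*p(Z)V-p(Z^0)=\Theta_A^{-1}(E_w)\succeq0$. So $p$ is $\Gamma$-convex.

Suppose $(\BB,\cK)$ is a finite butterfly in the wider sense. Let $\BB=c^*L^{-1}c$ be a realization of size $e$ with $\cD^\varepsilon\subseteq\dom L$; in particular $J$ is invertible. Take $n>e$ and distinct $s_1,\dots,s_n\in(0,\varepsilon)$. Put $A=\operatorname{diag}(s_i)$, $Z^0=(A,0,0,0)$ and $\xi=(1,\dots,1)^T$. Let $\theta=\xi\oplus\eta\in\cK(Z^0)$ be a maximizer, so that $\BB(Z^0)[\theta]=0$.

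Suppose $K_a=0$ and $K_x,K_y,K_w$ have mutually orthogonal ranges. Every positive semidefinite triple $(E_x,E_y,E_w)$ arises from such a $K$. With $v=R(Z^0)c\theta=\sum e_\alpha\otimes v_\alpha$, formula \eqref{e:hess} gives
\[
 \BB([Z^0,tK,0])[V\theta]=t^2\sum_{j\in\{x,y,w\}}\tr(\Omega_jE_j)+o(t^2),\qquad
 \Omega_j=\sum_{\alpha,\beta=1}^e(T_jJ^{-1}T_j)_{\alpha\beta}\,v_\beta v_\alpha^* .
\]
Each $\Omega_j$ has rank at most $e$. Since $\BB$ is $\Gamma$-affine,
\begin{equation}\label{e:zero}
 \tr(\Omega_xE_x+\Omega_yE_y+\Omega_wE_w)=0\quad\text{whenever \eqref{e:lyap} holds.}
\end{equation}

Given $E\succeq0$, let $Z^x_t$ and $Z^y_t$ be the tuples $[Z^0,tK,0]$ with $K=(0,E^{1/2},0,0)$ and $K=(0,0,E^{1/2},0)$. Then $Z^x_t\oplus Z^y_t$ and $\frac1{\sqrt2}\left(\begin{smallmatrix}V\\V\end{smallmatrix}\right)$ form a $\Gamma$-pair with compression $Z^0$. By \eqref{e:K}, for small $t$ the vector $V\theta$ lies in both $\cK(Z_t^x)$ and $\cK(Z_t^y)$. Now \eqref{e:max} gives
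\[
 \tr(\Omega_xE)\le\ip{E\xi}{\xi},\qquad \tr(\Omega_yE)\le-\ip{E\xi}{\xi}.
\]
The left sides add to zero by \eqref{e:zero}. So both are equalities, and $\Omega_x=\xi\xi^*$. Finally, apply \eqref{e:zero} with $E_w\succeq0$ arbitrary, $E_x=\Theta_A^{-1}(E_w)$ and $E_y=0$. The result is
\[
 \Omega_w=-\Theta_A^{-1}(\xi\xi^*)=-\Big(\frac1{1+s_i+s_j}\Big)_{i,j=1}^n .
\]
This Cauchy matrix has rank $n>e$, a contradiction.
\end{proof}

\section{The characterization of biconvex functions}\label{s:bi}
In this section we prove Theorem~\ref{t:bi}. What remains is to pass from biconvexity to $xy$-convexity. The idea is to approximate an $xy$-pair by long chains of simpler dilations, using an almost invariant vector for a truncated shift.

\subsection{Biconvexity implies $xy$-convexity}
\begin{proposition}\label{p:bi}
A biconvex free function $f$ on an open matrix convex set $\cD$ is $xy$-convex.
\end{proposition}

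\begin{proof}
\emph{Step 1: preparations.} Since $\cD$ is closed under compressions, Lemma~\ref{l:reflect} gives
\begin{equation}\label{e:onesided}
 f(V^*ZV)\preceq V^*f(Z)V\quad\text{if $Z=(X,Y)\in\cD$ and $\ran V$ reduces $X$ or reduces $Y$.}
\end{equation}
Taking $V=\left(\begin{smallmatrix}\sqrt t\,I\\ \sqrt{1-t}\,I\end{smallmatrix}\right)$ shows that $f$ is separately convex with all weights $t$. Hence $f$ is continuous on each $\cD_n$ \cite[Theorems 10.1 and 10.7]{Roc}.

After a scalar translation, $0\in\cD_1$. Give tuples the norm $\max_j\|Z_j\|$. A tuple with one nonzero coordinate is unitarily equivalent to a direct sum of scalar tuples. Since each $\cD_n$ is convex, there is therefore a $\rho>0$ such that $\cD$ contains all tuples, of any size, of norm less than $\rho$. By convexity again,
\begin{equation}\label{e:margin}
 Z\in\tau\cD\ \text{ and }\ \|Z'-Z\|<\rho(\tau'-\tau)\quad\Longrightarrow\quad Z'\in\tau'\cD\qquad(0<\tau<\tau'\le1).
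\end{equation}
Each compact subset of $\cD_n$ lies in $\tau\cD$ for some $\tau<1$.

\emph{Step 2: a deformation.} Fix a finite-dimensional space $H=H_1\oplus H_2$, with projections $P_1,P_2$. Call a tuple of maps into $H$ \df{split} if its $x$ coordinates have range in $H_1$ and its $y$ coordinates have range in $H_2$. Call a tuple $W\in\cD$ acting on $H$ \df{good} if
\[
 f(Z^0)\preceq V^*f([Z^0,K,W])V
\]
for all $Z^0$ and all split $K$ with $[Z^0,K,W]\in\cD$. By \eqref{e:defect}, in an $xy$-pair the $x$ coordinates and the $y$ coordinates of $K$ have orthogonal ranges. So it suffices to show that every $W=(X,Y)\in\cD$ acting on $H$ is good.

Let $C$ be the split tuple with coordinates $P_1X_iP_2$ and $P_2Y_jP_1$. Put
\[
 W_t=W-(1-t)(C+C^*),\qquad 0\le t\le1.
\]
Then $W_0$ is the block diagonal part of $W$, and every $W_t$ lies in $\cD$. The tuple $W_0$ is good: adjoin $H_1$ and then $H_2$, using \eqref{e:onesided} each time.

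Choose $\tau<\tau'<1$ with $W_t\in\tau\cD$ for all $t$. Choose $\delta>0$, the reciprocal of an integer, with $8\delta\|C\|<\rho(\tau'-\tau)$. We show that if $W_t$ is good and $t+\delta\le1$, then $W_{t+\delta}$ is good. This will finish the proof.

\emph{Step 3: an auxiliary function.} Fix $\widehat Z=[Z^0,K,W_{t+\delta}]\in\cD$ with $K$ split. Choose $\tau''\in[\tau',1)$ with $\widehat Z\in\tau''\cD$, and $\beta>0$ with $4\delta\beta\|C\|<\rho(1-\tau'')$. For a unit vector $u\in\C^N$, let $\cS$ be the compact convex set of operators that have, on $\C u\oplus u^\perp$, the form
\begin{equation}\label{e:S}
 S=\begin{pmatrix}\sigma&b^*\\ b'&S^\circ\end{pmatrix},\qquad|\sigma-1|,\ \|b\|,\ \|b'\|\le\beta,\qquad\|S^\circ\|\le4 .
\end{equation}
For $S,S'\in\cS$, let $C(S,S')$ be obtained by tensoring the $x$ coordinates of $C$ with $S$ and the $y$ coordinates with $S'$. Put
\[
 Z(S,S')=\big[Z^0,\ K\otimes u,\ W_t\otimes I_N+\delta\big(C(S,S')+C(S,S')^*\big)\big].
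\]
Its compression to $H\otimes u^\perp$ is within $8\delta\|C\|$ of $W_t\otimes I$, so it lies in $\tau'\cD$ by \eqref{e:margin}. The tuple $Z(S,S')$ is within $4\delta\beta\|C\|$ of the direct sum of $\widehat Z$ and that compression. By \eqref{e:margin} again, $Z(S,S')\in\cD$. Thus we may define
\[
 F(S,S')=V^*f(Z(S,S'))V .
\]
This function is continuous and separately convex, and $F(1,1)=V^*f(\widehat Z)V$ when $N=1$. It has three further properties.

\begin{enumerate}[(a)]
\item $F(S,S')$ is unchanged on restricting to a subspace that contains $u$ and reduces $S$ and $S'$. By compactness there is a constant $\mu$, independent of $N$ and $u$, such that $F(S,S')\preceq\mu I$ whenever there is such a subspace of dimension at most $9$.

\item Suppose $\widetilde S$ has the form \eqref{e:S} on a larger space and compresses to $S$. Then $F(S,S')\preceq F(\widetilde S,S'\oplus0)$, by \eqref{e:onesided}. The same holds with the two arguments interchanged.

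\item Suppose $S\in\cS$ is strictly lower triangular in an orthonormal basis $e_1,\dots,e_N$. Then $F(S,S)\succeq f(Z^0)$. To see this, start from $Z^0$ and adjoin the spaces $H\otimes e_k$ in order. The intermediate tuples are compressions of $Z(S,S)$, so they lie in $\cD$. At stage $k$ the new diagonal block is $W_t$. The new off-diagonal block has entries $u_kK$ and $\delta S_{kj}C$ for $j<k$, so it is split. Now use $N$ times that $W_t$ is good.
\end{enumerate}

\emph{Step 4: the truncated shift.} Let $Se_k=e_{k+1}$ for $k<N$, let $Se_N=0$, and let $u=N^{-1/2}\sum e_k$. In the block form \eqref{e:S} we have $\sigma=1-\frac1N$, $\|b\|,\|b'\|\le N^{-1/2}$ and $\|S^\circ\|\le1$. Take $N$ so large that $\varepsilon=1/(\beta\sqrt N)\le\frac12$. Then $S=(1-\varepsilon)G+\varepsilon B$, where
\[
 G=\begin{pmatrix}1&0\\0&G^\circ\end{pmatrix},\quad G^\circ=\frac{S^\circ}{1-\varepsilon},\qquad
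 B=\begin{pmatrix}1+(\sigma-1)/\varepsilon&b^*/\varepsilon\\ b'/\varepsilon&0\end{pmatrix}.
\]
Both $G$ and $B$ lie in $\cS$, and hence so does $S$. By (a), $F(G,G)=F(1,1)$. Also $F(B,B)\preceq\mu I$, because the span of $u,b,b'$ reduces $B$.

Since $\|G^\circ\|\le2$, the four operators $A_k=\frac14I+\frac18\re(i^{-k}G^\circ)$, $0\le k\le3$, are positive semidefinite. They satisfy $\sum A_k=I$ and $\sum4i^kA_k=G^\circ$. So the isometry with blocks $A_k^{1/2}$ exhibits $G^\circ$ as a compression of the normal matrix $D=\bigoplus_k4i^kI$. The span of $u$ and the components of $b$ and $b'$ in the four eigenspaces of $D$ has dimension at most $9$. It reduces both $1\oplus D$ and $B\oplus0$. By (b) and (a), $F(G,B)\preceq\mu I$ and $F(B,G)\preceq\mu I$.

Property (c) and separate convexity now give
\[
 f(Z^0)\preceq F(S,S)\preceq(1-\varepsilon)^2\,V^*f(\widehat Z)V+(2\varepsilon-\varepsilon^2)\mu I .
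\]
Let $N\to\infty$ to conclude that $W_{t+\delta}$ is good.
\end{proof}

\subsection{Proof of Theorem~\ref{t:bi}}
For $xy$-convexity every $C\in\cC$ has zero diagonal, so $0$ is the only rigid form. Hence (1) implies (2) by Lemma~\ref{l:regular} and Theorem~\ref{t:hilbert}. In the rational case Theorem~\ref{t:finite} gives matrix coefficients. A realization as in (2) is a $\Gamma$-butterfly, so (2) implies (1).

The tuple $(X\oplus X',Y\oplus Y)$ and the isometry $\frac1{\sqrt2}\left(\begin{smallmatrix}I\\I\end{smallmatrix}\right)$ form an $xy$-pair, and likewise with the two classes interchanged. So (1) implies (3), as observed in \cite{JKMMP}. For matrix convex $\cD$ the converse is Proposition~\ref{p:bi}. \qed

\begin{remark}\label{r:A2}
Examples A.1 and A.2 in the arXiv version of \cite{JKMMP} assert that
\[
 x^2+y^2+xy^2x+yx^2y+2(xyxy+yxyx)
\]
is biconvex, but not $xy$-convex, on the matrix convex set $\{3X^2\prec I,\ 3Y^2\prec I\}$. This is cited in \cite{BHM} as ruling out a local form of their equivalence. However, the $4\times4$ middle matrix displayed in Example A.2 is positive on that set. Its second and fourth rows and columns form an identity block, whose Schur complement is $(I-3\delta_0^2)\oplus(I-3\beta_2^2)$ in the notation used there. Here $\delta_0$ and $\beta_2$ are compressions of $Y$ and $X$.
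\end{remark}

The two notions do differ on sets that are not matrix convex, even on sets defined by a BMI.

\begin{example}
The function $r=y(1-xy)^{-1}$ has the reduced realization with $L=\left(\begin{smallmatrix}-x&1\\1&-y\end{smallmatrix}\right)$ and $c=e_1$. We have
\[
 R(\tfrac12,\tfrac12)=\frac13\begin{pmatrix}2&4\\4&2\end{pmatrix},\qquad
 R(-2,-2)=\frac13\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]
Let $\cD=\{\|X-Y\|<\varepsilon,\ \|(X-\frac12)(Y+2)\|<\varepsilon\}$. On $\cD$, every eigenvalue $t$ of $X$ satisfies $|t-\frac12|\,|t+2|\le\varepsilon(1+|t-\frac12|)$. So for small $\varepsilon$ the points of $\cD$ are, up to unitary equivalence, uniformly close to direct sums of the two scalar points above. Then $\cD\subseteq\dom r$ and both diagonal blocks of $R$ are positive on $\cD$. By Theorem~\ref{t:partial}, $r$ is biconvex on $\cD$.

If $r$ were $xy$-convex on $\cD$, Theorem~\ref{t:quadratic}(3) would give $\nu\in\C$ with $R\succeq\left(\begin{smallmatrix}0&\nu\\ \bar\nu&0\end{smallmatrix}\right)$ at both scalar points. This requires $|\nu-\frac43|\le\frac23$ and $|\nu+\frac13|\le\frac23$, which is impossible.
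\end{example}

\end{document}
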